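\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title{Localization and stability thresholds of $q$-breathers in large two- and three-dimensional acoustic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fermi-Pasta-Ulam experiment raised the question of whether a long wave can keep its energy in a large anharmonic lattice. A mechanism is offered by $q$-breathers (QBs), periodic motions localized in normal mode space. In dimensions $d=2,3$, perturbation theory predicts that they stay localized when the side $N$ grows at fixed energy, and that the nonlinearity needed to destabilize them grows as $N^d$. Here we treat both questions rigorously and uniformly in $N$. We construct QBs up to an error that is exponentially small in a power of $N$ and prove their localization law. Those seeded on the diagonal of mode space are followed by true trajectories for stretched-exponentially long times. The predicted stability law fails. For almost all diagonal seeds the threshold is of order $N^{d-2}$, so it stays bounded in two dimensions. In large three-dimensional lattices, every seed with distinct wave numbers is unstable at arbitrarily weak nonlinearity.
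\end{abstract}

\maketitle

Energy given to one normal mode of an anharmonic lattice is expected to leak into the others, and the theories of thermal relaxation and sound attenuation rest on that expectation. Fermi, Pasta and Ulam (FPU) found instead that a long wave in a chain shares its energy with only a few harmonics \cite{fpu}. Few proofs of this behavior survive the limit of many particles. In a chain of $N$ particles with energy $O(N^{-3})$ the packet of modes is known to persist for times $N^3$ to $N^4$ \cite{bp06}. For a small energy $E$ independent of $N$ it persists for times slightly shorter than $1/E$ \cite{bp26}. Strongly elongated two-dimensional lattices have also been controlled for polynomial times \cite{gp}. All these results use a nearby integrable system, and they do not cover square or cubic samples.

Another approach starts from $q$-breathers (QBs), the periodic orbits that continue a single seed mode \cite{fik}. Ivanchenko, Kanakov, Mishagin and Flach computed them in lattices of $N^d$ particles, $d=2,3$ \cite{ikmf}. From numerics and leading-order perturbation theory at fixed energy and seed, they concluded that the localization length stays finite for $d=2$ and vanishes for $d=3$. They also concluded that QBs are stable below a nonlinearity $\beta^*\propto N^d$. Later, QBs of large lattices were obtained by tiling those of a small one, which fixes the wave vector and not the mode number \cite{scaling}. High overtones of a QB were found to resonate with its tail \cite{tail}. Convergence estimates uniform in the size have been given at an optical band edge of a chain, where the overtones lie outside the spectrum \cite{song}. The overtones of an acoustic seed run through a spectrum that becomes dense, and to our knowledge neither conclusion of Ref.~\cite{ikmf} has been proved.

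In this Letter we prove the localization law and correct the stability law. For $\beta E\le cN^{d-2}$ we construct QBs with a stretched-exponentially small error. For diagonal seeds they persist over times $\exp N^\alpha$, with any $\alpha<1/3$. The scale $N^{d-2}$ is sharp for almost all diagonal seeds, while many other seeds have no stable range at all. Exact periodicity is obtained at small amplitude and, throughout the stable range, after adding an exponentially weak on-site spring.

We study the lattice of Ref.~\cite{ikmf}, with $N^d$ unit masses, $d=2,3$, fixed boundaries and $\beta>0$:
\begin{equation}
H=\sum_\br\frac{\dot x_\br^2}{2}+\sum_{\langle\br\br'\rangle}\Big[\frac{(x_\br-x_{\br'})^2}{2}+\frac{\beta(x_\br-x_{\br'})^4}{4}\Big].
\end{equation}
Put $h=\pi/(N+1)$. The normal modes are proportional to $\prod_i\sin hp_ir_i$, $1\le p_i\le N$. They have harmonic energies $E_\bp$ and frequencies given by
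\begin{equation}
\Omega_\bp^2=4\sum_i\sin^2(hp_i/2).
\end{equation}
We denote the seed by $\bq$ and set $\kappa=h|\bq|$. A seed is called diagonal if its components are equal. The functions $\prod_i\sin hm_iq_ir_i$ with odd $m_i$ span an invariant subspace.

Continuation at fixed $N$ requires a nonresonance condition, which for chains follows from Ref.~\cite{cj}. In any dimension, $\Omega_\bp=n\Omega_\bq$ is impossible for an integer $n\ge2$. To see this, average over the Galois group of $\mathbb Q(e^{ih})$. The mean of $\cos hp_i$ is $\mu(k)/\varphi(k)\in[-\frac12,\frac12]$, where $k\ge3$ is the order of $e^{ihp_i}$ and $\mu,\varphi$ are the M\"obius and Euler functions. Every $\Omega_\bp^2$ therefore has mean in $[d,3d]$, which forces $n^2\le3$.

For $n=1$, a resonance inside the invariant subspace means $\sum_i\cos hm_iq_i=\sum_i\cos hq_i$. If every $q_i$ divides $N+1$, each term on the left is at most its counterpart on the right, and equality gives back the seed. For a diagonal seed one of $\pm e^{ihq_1}$ has even order $2l$. Conjugating it to $e^{i\pi/l}$ leads to the previous case. Lyapunov's theorem thus gives exact QBs for both kinds of seed, but with no control of the allowed amplitude as $N$ grows.

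To obtain such control, fix $\bq$ and $0<\alpha<1/3$, and set $M=\lfloor N^\alpha\rfloor$. From now on $N\ge N_0(\bq,\alpha)$. Positive constants $c,C$ are independent of $N$ and of the amplitude, and $o(1)$ refers to $N\to\infty$. We write
\begin{equation}\label{ans}
x_\br(t)=A\,U(\omega t,hq_1r_1,\dots,hq_dr_d),
\end{equation}
with $U=U^0+V$ and $U^0=\cos\tau\prod_i\sin\theta_i$. The correction $V$ is a combination of the other functions $\cos n\tau\prod_i\sin m_i\theta_i$ with odd $n,m_i$. The energy scale is $E=\frac12\Omega_\bq^2A^2[(N+1)/2]^d$. The small parameter is $b=\beta A^2$, or equivalently
\begin{equation}\label{lam}
\lambda=\frac{3b}{2^{2d+3}}=\frac{3\beta E\,N^{2-d}}{2^{d+2}\pi^2|\bq|^2}\,[1+o(1)].
\end{equation}

(A) {\it For every seed and all $0<\lambda\le\lambda_0$ there is a motion $\bar x$ of the form (\ref{ans}), with $n,m_i\le M$, that obeys the equations of motion up to a force $A(C\lambda)^{M/2}$ per particle. Its energy is $E[1+O(\lambda)]$, and at all times
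\begin{align}
E_{(m_1q_1,\dots,m_dq_d)}&\le CE\,(C\lambda)^{\max_i m_i-1},\label{loc}\\
E_{(2l+1)\bq}&=\lambda^{2l}E\,[1+O(\lambda)+O(N^{-2})],\label{diag}
\end{align}
the latter for each fixed $l$. Here $\lambda_0$ and $C$ depend only on the ratios $q_i/q_j$.}

Equation (\ref{diag}) is the formula of Ref.~\cite{ikmf}, now with an error bound, and (\ref{loc}) controls every direction of mode space. For $d=3$ any fixed $\beta E$ is covered once $N$ is large, and the localization length is $O(1/\ln N)$.

The proof uses a size-dependent cutoff, as in Refs.~\cite{bp06,gp}, and the following bound on the divisors. For any mode $\bp$ and odd $1\le n\le M$,
\begin{equation}\label{div}
|\Omega_\bp^2-n^2\Omega_\bq^2|\ge c\kappa^2(\Omega_\bp^2+n^2\Omega_\bq^2)
\end{equation}
with an absolute $c$, unless $n=1$ and $|\bp|=|\bq|$. This is clear if $\Omega_\bp\ge2n\Omega_\bq$. Otherwise $|\bp|\le Cn|\bq|$, and up to $O(\kappa^6n^6)$ the divisor equals
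\begin{equation}\label{exp}
h^2(|\bp|^2-n^2|\bq|^2)-\frac{h^4}{12}\sum_i(p_i^4-n^2q_i^4).
\end{equation}
If the integer in the first term is nonzero, that term dominates, since $h^2M^4\to0$. If it vanishes and $n\ge3$, then $\sum_ip_i^4\ge n^4|\bq|^4/d$, so the sum is at least $\frac29n^4|\bq|^4$. This proves (\ref{div}).

Let $U_z$, $z=(n,m_1,\dots,m_d)$, be the complex Fourier coefficients of $U$. Put $|z|=\max(|n|,|m_i|)$ and $\|U\|=\sum_z|z||U_z|$. The centered lattice difference $\partial_i$ multiplies $U_z$ by $2i\sin(hm_iq_i/2)$. Hence $\cN(U)=\sum_i\partial_i(\partial_iU)^3$ obeys
\begin{equation}
\sum_z|\cN_z|/|z|\le d\kappa^4\|U\|^3,
\end{equation}
and so does the associated trilinear form. With $\omega^2=\Omega_\bq^2+S$ and $z_0=(1,\dots,1)$, the equations of motion for $|z|\le M$ become
\begin{equation}\label{fix}
S=-b\,\frac{\cN_{z_0}}{U^0_{z_0}},\qquad V_z=\frac{Sn^2V_z+b\,\cN_z}{D_z}.
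\end{equation}
Here $D_z=\Omega_\bp^2-n^2\Omega_\bq^2$ with $p_i=|m_i|q_i$. By (\ref{div}), $|D_z|\ge c\kappa^4|z|^2$ for all harmonics of $V$. After $S$ is substituted, (\ref{fix}) is therefore a contraction of the ball $\|V\|\le1$ for complex $|b|\le b_0$, with $b_0$ independent of $N$. Its fixed point is analytic in $b$ and defines $\bar x$. It satisfies $\|V\|\le C|b|$ and
\begin{equation}\label{shift}
S=S_0[1+O(b)+o(1)],\qquad S_0=\chi\sum_iq_i^4,
\end{equation}
where $\chi=(3/4)^{d+1}bh^4=2\cdot3^d\lambda h^4$.

By induction, the coefficients of $b^l$ in $U$ and in $b\cN$ are supported on $|z|\le2l+1$. The Schwarz lemma then bounds the part of $U$ with $|z|\ge2l+1$ by $2(b/b_0)^l$, which gives (\ref{loc}). In the same way it bounds the residual, which is the part of $b\cN$ with $|z|>M$, by $(b/b_0)^{M/2}$.

For (\ref{diag}), let $j=2l+1$ and let $c_l$ be the coefficient of $b^l$ in $jU_{jz_0}$. The point $jz_0$ is a corner of the support, so only such corners contribute to it. Up to $O(N^{-2})$, Eqs.~(\ref{exp}) and (\ref{fix}) give
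\begin{equation}
l(l+1)c_l=-3\sum_{l_1+l_2+l_3=l-1}c_{l_1}c_{l_2}c_{l_3}.
\end{equation}
The solution is $c_l=c_0(-\frac32c_0^2)^l$ with $|c_0|=2^{-d-1}$, so $|c_l/c_0|b^l=\lambda^l$. The harmonics $n<j$ of the same mode have divisors of order $h^2$ and are smaller by $O(N^{-2})$. This completes the proof of (A).

We next consider stability, measured by the Floquet exponents $s$ of the equations linearized about $\bar x$.

(B) {\it For every diagonal seed there is $\lambda_1(\bq)>0$ such that the following holds for $0<\lambda\le\lambda_1$.

(i) All exponents satisfy ${\rm Re}\,s<e^{-3M}$.

(ii) Let $1\le T\le e^M$ and $\delta_0\le N^{-C}T^{-8}$. A true trajectory starting at phase space distance $A\delta_0$ from $\bar x$ stays within $AN^CT^4(\delta_0+e^{-10M})$ of it for $0\le t\le T$.

(iii) Add $\frac\sigma2\sum_\br x_\br^2$ to $H$. For all $\sigma\in[0,e^{-M}]$ outside a set of relative measure $e^{-M/2}$, there is an exact periodic orbit whose profile and frequency are within $N^Ce^{-M}$ of $U$ and $\omega$. Its exponents satisfy ${\rm Re}\,s\le e^{-M/4}$.}

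In particular, the true trajectory launched on $\bar x$ stays periodic and localized to within $Ae^{-5M}$ up to the time $e^M$. No amplitudes or large sizes are excluded.

In mode coordinates the linearized equation is
\begin{equation}\label{lin}
\ddot\xi+\Omega^2\xi+\Omega K(t)\Omega\,\xi=0,
\end{equation}
where $\langle\Omega\xi,K\Omega\xi\rangle=3b\sum_{\rm bonds}(\partial_iU)^2(\partial_i\xi)^2$. Write $K=\sum_jK_je^{2ij\omega t}$, with real symmetric $K_j=K_{-j}$. The support property gives $\|K_j\|\le Cb\kappa^2(b/b_0)^{\max(|j|-1,0)}$. We take $b$ so small that
\begin{equation}\label{K}
\sum_je^{20|j|}\|K_j\|\le\epsilon\equiv Cb\kappa^2,
\end{equation}
and that the residual and its derivatives $\partial_\tau$, $b\partial_b$ are below $e^{-10M}$.

A Floquet solution has the form $\xi=e^{st}\eta$, with $\eta=\sum_{n\ \rm odd}\eta_ne^{in\omega t}$, $s=\gamma+i\nu$ and $|\nu|\le\omega$. Let $\gamma>0$, $\nu_n=\nu+n\omega$ and $\zeta=\Omega\eta$. Allowing for a source $g$, we obtain
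\begin{equation}\label{L}
\cL(s)\zeta\equiv(\Lambda+K)\zeta=g
\end{equation}
on the sites $(n,\bp)$, with $\Lambda_{n\bp}=1+(\gamma+i\nu_n)^2/\Omega_\bp^2$. Norms are now $\ell^2$ norms, and $K$ is a Hermitian convolution in $n$. Factorizing $\Lambda$ shows that
\begin{equation}\label{Lam}
|\Lambda_{n\bp}|\ge\max\big(|\nu_n^2/\Omega_\bp^2-1|,\ \gamma/\Omega_\bp\big).
\end{equation}

Call a site resonant if $|\Lambda_{n\bp}|\le\rho\equiv c\kappa^2$. We choose this $c$ small first, and then $b$ so that $\epsilon/\rho$ is small. Two inequalities will be used repeatedly. The first is of Combes-Thomas type \cite{ct}. For a weight $0<w(n)\le1$ with $w(n)/w(n')\le e^{10|n-n'|}$, Eq.~(\ref{K}) gives $\|wK\zeta\|\le\epsilon\|w\zeta\|$. Dividing (\ref{L}) by $\Lambda$ on the nonresonant sites, we find
\begin{equation}\label{W}
\|w\zeta\|\le2\|w\zeta^{\rm r}\|+2\|wg\|/\rho,
\end{equation}
where $\zeta^{\rm r}$ is the resonant part of $\zeta$. For the second, take an even integer $k$ and put $w_k(n)=e^{-10|n-k|}$. The imaginary part of the scalar product of (\ref{L}) with ${\rm sgn}(n-k)\zeta$ yields
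\begin{equation}\label{flux}
\gamma\sum_{n,\bp}{\rm sgn}(n-k)\frac{\nu_n|\zeta_{n\bp}|^2}{\Omega_\bp^2}\le\epsilon\|w_k\zeta\|^2+\|\zeta\|\|g\|,
\end{equation}
because $K$ contributes only through pairs of sites on opposite sides of the cut $k$.

By Krein's theory, instability can come only from sum resonances \cite{krein}. For a diagonal seed and $1\le j\le M$ these are excluded by
\begin{equation}\label{sum}
|\Omega_\bp+\Omega_{\bp'}-2j\omega|>\rho\,(\Omega_\bp+\Omega_{\bp'}),
\end{equation}
which holds unless $j=1$ and $\bp=\bp'=\bq$. In proving it we may assume $|\bp|,|\bp'|\le Cj$. We use $\Omega_\bp=h|\bp|-h^3f(\bp)/24+O(h^5j^5)$, with $f(\bp)=\sum_ip_i^4/|\bp|$, and $\omega-\Omega_\bq=O(bh^3)$.

Put $J=|\bp|+|\bp'|-2j|\bq|$, and suppose $J\ne0$. The product of the four numbers $\pm|\bp|\pm|\bp'|-2j|\bq|$ is an integer. If it is nonzero, then $|J|\ge cj^{-3}$. If it vanishes, then $J=2\min(|\bp|,|\bp'|)$. In both cases $h|J|\gg h^3j^3$, because $\alpha<1/3$. Now suppose $J=0$. We have $f(\bp)\ge|\bp|^3/d$, with equality only on the diagonal, so by convexity
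\begin{equation}
f(\bp)+f(\bp')-2jf(\bq)\ge2(j^3-j)|\bq|^3/d.
\end{equation}
For $j=1$ there are finitely many pairs, and equality requires $\bp=\bp'=\bq$. In every other case the left side is at least $cj^3$, and (\ref{sum}) follows.

Sum resonances of higher order need not be excluded, because we can place the cut where $\zeta$ is exponentially small. Let $\|\zeta\|=1$ and $\delta=\|g\|+e^{-10M}$. We claim that
\begin{equation}\label{main}
\min(\gamma,1)^3\le N^C\delta.
\end{equation}
We may assume that $\delta$ is below a fixed large negative power of $N$. Then (\ref{W}) with $w=1$ gives $\|\zeta^{\rm r}\|\ge1/4$. Since $|\nu_n|\simeq\Omega_\bp$ on resonant sites, the action $\cA=\sum|\nu_n||\zeta_{n\bp}|^2/\Omega_\bp^2$ is at least $c$.

Suppose first that the window $-M\le n<0$ has no resonant site. (The window $0<n\le M$ is treated by complex conjugation.) Take $k$ nearest to $-M/2$, so that (\ref{W}) gives $\|w_k\zeta\|^2\le N^C\delta$. The sum in (\ref{flux}) equals $\cA-2\cA'$, where $\cA'$ is the action carried by $k<n<0$. On these sites $\zeta=\Lambda^{-1}(g-K\zeta)$, and
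\[
|\nu_n|\,\Omega_\bp^{-2}|\Lambda_{n\bp}|^{-2}\le C/(h\rho^2).
\]
This follows from $|\Lambda|>\rho$ when $|\nu_n|\le2\Omega_\bp$, and from (\ref{Lam}) otherwise. Choose $w=e^{-10\,{\rm dist}(n,[k,0])}$. At a resonant site $|\zeta_{n\bp}|^2$ is at most $C|n|h$ times its action, so $\|w\zeta^{\rm r}\|^2\le Ch\cA+Ce^{-10M}$. With (\ref{W}) we obtain
\[
\cA'\le\frac{C(\epsilon\|w\zeta\|+\|g\|)^2}{h\rho^2}\le\frac{C\epsilon^2}{\rho^2}\cA+N^C\delta\le\frac{\cA}4.
\]
Hence (\ref{flux}) gives $\gamma\le N^C\delta$.

Suppose next that both windows have resonant sites. By (\ref{sum}) these are just $(\pm1,\bq)$, and (\ref{Lam}) gives $|s|\le C\rho\omega$. This pair describes the phase and the amplitude of the QB itself. Let $u(\tau)$ be the mode vector of $U$, normalized so that its seed harmonic is $\cos\tau$. Put $y=u+2b\partial_bu$, $\omega'=2b\partial_b\omega$ and $\hat\cL=\Omega\cL\Omega$. Differentiating the equations of motion in $\tau$ and in $A$ shows that $\hat\cL(0)u_\tau$ and $\hat\cL(0)y+2\omega\omega'u_{\tau\tau}$ are $O(N^Ce^{-10M})$. Moreover $\hat\cL(s)=\hat\cL(0)+2s\omega\partial_\tau+s^2$.

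Pair $\hat\cL(s)\eta=\Omega g$ with $u_\tau$ and with $y$ in the time-averaged bilinear product. This shows that $sX_1$ and $\omega'X_1+sX_2$ are $O(N^C\delta)$, where
\begin{align*}
X_1&=2\omega(u_\tau,\eta_\tau)+s(u_\tau,\eta),\\
X_2&=2\omega(y,\eta_\tau)+s(y,\eta)-\omega'(u_\tau,\eta).
\end{align*}
Thus $|X_{1,2}|\le N^C\delta/\gamma^2$. Both $u$ and $y$ differ from the seed harmonic by $O(be^{-11|n|})$ in harmonic $n$. Up to $O(b+\rho)\|w_0\eta\|$ we therefore have $X_1/\omega=\eta_{1\bq}+\eta_{-1\bq}$ and $X_2/\omega=i(\eta_{1\bq}-\eta_{-1\bq})$. It follows that
\[
|\zeta_{\pm1\bq}|\le C(b+\rho)\|w_0\zeta\|+N^C\delta/\gamma^2.
\]
Now (\ref{W}) gives $\|w_0\zeta\|\le N^C\delta/\gamma^2$, and (\ref{flux}) with $k=0$ gives (\ref{main}). Setting $g=0$ proves (i).

For (ii), take $\gamma=1/T$. Then (\ref{main}) implies $\|\zeta\|\le N^CT^3\|g\|$ for every $\nu$. Add to (\ref{lin}) a force $\Phi$ supported in $[0,T]$, with zero initial data. The Laplace transform and Parseval's identity give $\|e^{-\gamma t}\xi\|_{L^2}\le N^CT^3\|\Phi\|_{L^2}$. The equation bounds $\ddot\xi$ in the same way, which yields pointwise bounds. Initial data of size $\delta_0$ are converted into a force of size $C\delta_0$ by a cutoff on $[0,1]$. Hence
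\[
\sup_{[0,T]}(|\xi|+|\dot\xi|)\le B\,(\delta_0+\sup_{[0,T]}|\Phi|),\quad B=N^CT^4.
\]
For a true trajectory $\bar x+A\xi$ with $|\xi|\le1$ we have $|\Phi|\le N^Ce^{-10M}+C|\xi|^2$. By continuity, the deviation stays below $2B(\delta_0+N^Ce^{-10M})$ provided $B^2(\delta_0+N^Ce^{-10M})\ll1$. The hypotheses of (ii) ensure this.

For (iii) we use eigenvalue variation, a standard device in small divisor problems \cite{bb}. With $\omega^2=\Omega_\bq^2+\sigma+S$, the on-site spring adds $(1-n^2)\sigma$ to $D_z$. The construction (A) therefore works for complex $|\sigma|\le c\kappa^4$. Cauchy estimates give $\partial_\sigma\omega^2=1+O(b)$ and $\|\partial_\sigma K\|\le Cb/\kappa^2$. Consider the self-adjoint operator
\[
\mathcal H=\omega^2\partial_\tau^2+\Omega^2+\sigma+\Omega K\Omega
\]
on cosine series with odd harmonics, with the seed harmonic removed. By (\ref{sum}) with $\bp=\bp'$, no remaining site with $|n|\le M$ is resonant at $s=0$.

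Let $\psi$ be a normalized eigenvector with eigenvalue $|a|\le e^{-M}$. By (\ref{W}) its first harmonic is negligible, so $\|\psi_\tau\|^2\ge8$. The eigenvalue equation gives $\|\Omega\psi\|^2\le2\omega^2\|\psi_\tau\|^2$. Therefore
\[
da/d\sigma\le1-(1-Cb)\|\psi_\tau\|^2\le-1.
\]
At most $N^C$ eigenvalues exceed $-1$, and each crosses the interval $|a|\le e^{-2M}$ at most once. Thus $\|\mathcal H^{-1}\|\le e^{2M}$ outside a set of $\sigma$ of measure $N^Ce^{-2M}$.

We now solve the full equations for $\omega^2$ and the nonseed part $v$ of $u$. Eliminating $v$ from the Jacobian leaves the scalar $-1-\ell$, where $\ell$ is the seed harmonic of $\Omega K\zeta$ and $\zeta=\Omega\mathcal H^{-1}v_{\tau\tau}$. Equation (\ref{W}) gives $\|w_0\zeta\|\le Cb/(\kappa\rho)+N^Ce^{-8M}$, so $|\ell|\le C\kappa\epsilon\|w_0\zeta\|\le1/2$. The inverse Jacobian, from $L^2$ to the Sobolev space $H^2$ in $\tau$, is then bounded by $N^Ce^{4M}$. The residual is $N^Ce^{-10M}$, so the Newton-Kantorovich theorem gives an exact orbit within $N^Ce^{-6M}$. After a rescaling of time, its linearization differs from $\cL$ by $N^Ce^{-M}$ in norm. Treating this difference as the source in (\ref{main}) completes (iii).

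We now show that neither the scale $N^{d-2}$ nor the restriction to diagonal seeds can be removed.

(C) {\it The QB has an exponent with ${\rm Re}\,s\ge c\lambda\kappa^3$ in each of the following cases.

(i) The seed is diagonal with components $q$, there are integers $p_1>p_2>0$ with $p_1^2+p_2^2=2q^2$, and $2\lambda_c\le\lambda\le\lambda_2$. Here $\lambda_2>0$ is independent of $q$, and
\begin{equation}\label{lc}
\lambda_c=\frac1{4d\,3^d}\left(\frac{p_1^2-p_2^2}{2q^2}\right)^2.
\end{equation}

(ii) $d=2$, $1<q_2/q_1<[(4+\sqrt7)/3]^{1/2}\approx1.488$, and $0<\lambda\le\lambda_3(\bq)$.

(iii) $d=3$, the components of $\bq$ are distinct, and $0<\lambda\le\lambda_3(\bq)$.}

The estimate $\beta^*\propto N^d$ was based on the resonances $\bp+\bp'=2\bq$ alone. The instability in (C) comes from a single mode with $|\bp|=|\bq|$ that is pumped at $2\omega$. This is the one-to-one internal resonance familiar from mechanics \cite{nm}. In case (i) we take $\bp=(p_1,p_2)$ or $(p_1,p_2,q)$. In the other cases $\bp$ is $\bq$ with two components exchanged.

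Call a mode $\bp'$ slow if $|\bp'|=|\bq|$ and, in cases (ii) and (iii), also $\sum_ip_i'^4=\sum_iq_i^4$. Call it congruent to $\bp$ if $p_i'\equiv\pm p_i$ modulo $2q_i$ for all $i$. To leading order, $\Omega_\bp^2(K_0)_{\bp\bp}=2G$ and $\Omega_\bp^2(K_1)_{\bp\bp}=G$, with
\begin{equation}
G=\tfrac49\,\chi\sum_iq_i^2p_i^2.
\end{equation}
Indeed, the spatial average contributes $1/2$ for each of the two directions with $p_i\ne q_i$, and $3/4$ for a direction with $p_i=q_i$. Put $\Delta_\bp=\Omega_\bp^2-\Omega_\bq^2$. We verify below that $\bp$ is the only slow mode congruent to $\bp$, and that
\begin{equation}\label{g0}
4\omega^2\gamma_0^2\equiv G^2-(\Delta_\bp+2G-S_0)^2\ge cG^2.
\end{equation}
The rate $\gamma_0$ is then of order $\epsilon\kappa$. In case (i) all constants in the following argument are independent of $q$.

Let ${\rm Re}\,s>\gamma_0/2$ and $|s|<C_1\gamma_0$, with $C_1$ large and then $b$ small. Let $\cL_\perp$ be $\cL$ with the sites $(\pm1,\bp')$ of all slow modes deleted. By (\ref{div}) and (\ref{exp}) it has no resonant site with $|n|\le M$. If $\|\zeta\|=1$ and $\|\cL_\perp\zeta\|\le c\gamma$ with $c$ small, then (\ref{W}) gives $\|w_0\zeta\|=O(\kappa)$, which contradicts (\ref{flux}) with $k=0$. Since $\cL_\perp$ has compact resolvent, it is invertible, and $\|\cL_\perp^{-1}\|\le C/\gamma$.

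For a unit vector $e$ on the deleted sites, $\zeta=\cL_\perp^{-1}(Ke)_\perp$ thus satisfies $\|\zeta\|\le C/\kappa$. By (\ref{W}) it also satisfies $\|w_0\zeta\|\le Cb+o(1)$. The Schur complement $F(s)$ of $\cL$ on the deleted sites is therefore analytic, and differs from the restriction of $\cL$ by $\epsilon[O(b)+o(1)]$. Zeros of $\det F$ are Floquet exponents. Up to $G[O(b)+o(1)]$, the block of $\Omega_\bp^2F$ belonging to $\bp$ is
\begin{equation}\label{block}
\begin{pmatrix}Z+2i\omega s&G\\G&Z-2i\omega s\end{pmatrix},\quad Z=\Delta_\bp+2G-S_0,
\end{equation}
with determinant $4\omega^2(s^2-\gamma_0^2)$.

This block decouples as $N\to\infty$. Let $\Pi$ project on the modes congruent to $\bp$, and $\Theta$ on the modes with a component above $N/2$. The coupling $K$ violates congruence only through reflection at the band edge, so $[\Pi,K]=[\Pi,K]\Theta$. On the range of $\Theta$ we have $|\Lambda|\ge1/2$ for $|n|\le M$, whence $\|w_0\Theta\zeta\|\le C\epsilon+e^{-10M}\|\zeta\|=o(1)$. If $e$ belongs to $\bp$, then $(1-\Pi)\zeta$ solves the equation for $\cL_\perp$ with source $[\Pi,K]\Theta\zeta$. By (\ref{W}), $\|w_0(1-\Pi)\zeta\|=o(1)$. The entries of $F$ leading from $\bp$ to the other slow modes are therefore $\epsilon\,o(1)$.

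Multiply the rows of each slow mode $\bp'$ by $\Omega_{\bp'}^2/(G+|\Delta_{\bp'}|)$. The resulting matrix has fixed size and is a bounded analytic function of $s/\gamma_0$. Its determinant is bounded away from zero at real $s$ near $C_1\gamma_0$, where the diagonal terms $\Delta_{\bp'}\pm2i\omega s$ dominate. Suppose it had no zero in $|s/\gamma_0-1|<1/3$ along some sequence $N\to\infty$ with admissible $\lambda$. By Montel's theorem a subsequence converges to a block triangular matrix whose determinant is not identically zero. By (\ref{block}) and Rouch\'e's theorem, that determinant vanishes somewhere in $|s/\gamma_0-1|<1/4$. This contradicts Hurwitz's theorem, so there is an exponent with ${\rm Re}\,s\ge2\gamma_0/3$.

It remains to verify the two properties of $\bp$. In case (i), $S_0=\frac94G$, and to leading order (\ref{exp}) gives
\[
\Delta_\bp=-\frac{h^4}{24}(p_1^2-p_2^2)^2=-\frac{3\lambda_c}{4\lambda}\,G.
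\]
Thus $|Z|\le[\frac58+o(1)]G$, which proves (\ref{g0}). All components of a slow mode are below $2q$. A congruent one therefore has $p_i'\in\{p_i,2q-p_i\}$ for $i=1,2$, and $p_3'=q$ if $d=3$. Changing one of the first two components changes the length. Changing both preserves it only if $p_1+p_2=2q$, which is impossible for $p_1\ne p_2$.

When $q_i$ and $q_j$ are exchanged, $\Delta_\bp=0$ and $S_0>G$. Condition (\ref{g0}) then reduces to $S_0<3G$, that is,
\begin{equation}\label{crit}
3(q_i^4+q_j^4)<8q_i^2q_j^2+q_k^4,
\end{equation}
where $q_k$ is the third component and is absent for $d=2$. In two dimensions this is the hypothesis of (ii). Two positive numbers are determined, up to order, by the sums of their squares and of their fourth powers. The only slow modes are therefore $\bp$ and $\bq$. They are not congruent, since $q_2\not\equiv\pm q_1$ modulo $2q_2$. The seed $(3,4)$ is thus unstable. The seed $(2,3)$, found to be stable at weak nonlinearity in Ref.~\cite{ikmf}, narrowly misses (\ref{crit}): the two sides are 291 and 288.

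In three dimensions order the components as $q_1<q_2<q_3$. If $q_3^4\ge3q_2^4$, exchange $q_1$ and $q_2$, so that (\ref{crit}) holds. The third component of a congruent slow mode is an odd multiple of $q_3$, hence $q_3$ itself, and the two-dimensional argument applies.

If $q_3^4<3q_2^4$, take $\bp=(q_1,q_3,q_2)$. Now (\ref{crit}) holds because $q_3/q_2<1.32$. Since $|\bq|<2q_2$, a congruent slow mode has $p_2'\in\{q_3,2q_2-q_3\}$ and $p_3'\in\{q_2,2q_3-q_2\}$, while $p_1'$ is an odd multiple of $q_1$. The choice $p_3'=2q_3-q_2$ makes $\bp'$ too long, because
\[
(2q_2-q_3)^2+(2q_3-q_2)^2=q_2^2+q_3^2+4(q_3-q_2)^2.
\]
So $p_3'=q_2$ and $\{p_1',p_2'\}=\{q_1,q_3\}$. If $\bp'\ne\bp$, then $q_3\ge3q_1$ and $q_1=2q_2-q_3$. These give $q_3\ge\frac32q_2$, a contradiction. This completes the proof of (C).

Statements (B)(i) and (C) carry over to any exact orbit of the form (\ref{ans}) whose profile and frequency are within $be^{-10M}$ of those of $\bar x$. After a rescaling of time, its operator differs from $\cL$ by $N^Cbe^{-10M}$. This can be absorbed in the source in (\ref{main}), and it changes $F$ by $\epsilon\,o(1)$. The exact Lyapunov families found above qualify at small amplitude, since at fixed $N$ they differ from $\bar x$ by $O(b^{M/2})$. So does any exact orbit with $\|V\|\le1$ whose part beyond the cutoff has norm below $be^{-11M}$, since its remaining part solves (\ref{fix}) up to $N^Cbe^{-11M}$.

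Finally, case (i) of (C) is typical. If $q=k(m^2+n^2)$, we may take $p_{1,2}=k(m^2-n^2\pm2mn)$, and $2\lambda_c<\lambda_2$ once $n/m>0$ is small enough. By Hecke's equidistribution theorem, the primes $m^2+n^2$ with $n/m$ in any fixed subinterval of $(0,1)$ have positive density among all primes \cite{hecke}. Their reciprocals have a divergent sum, so the integers divisible by none of them have density zero. Define $\beta^*$ as the infimum of the nonlinearities at which some exponent has ${\rm Re}\,s\ge e^{-3M}$. For a set of diagonal seeds of density one, (B) and (C) then give
\begin{equation}
c(q)\,N^{d-2}\le\beta^*E\le C(q)\,N^{d-2}.
\end{equation}
Any tolerance between $e^{-3M}$ and $o(N^{-3})$ leads to the same bounds.

In conclusion, we have proved the localization law of $q$-breathers in large square and cubic FPU lattices, and shown that diagonal QBs persist for stretched-exponentially long times when $\beta E\le cN^{d-2}$. For almost all diagonal seeds the stability threshold is bounded in two dimensions and grows only linearly with $N$ in three. For three-dimensional seeds with distinct components it is zero. Some questions are not settled. Without the on-site spring we have not proved exact periodicity at $N$-independent $\lambda$, where tail resonances intervene. The long-time bound concerns initial data close to the QB and does not cover a bare single mode. For the exceptional diagonal seeds, among them the seed $(3,3)$ computed in Ref.~\cite{ikmf}, we have only the lower bound on $\beta^*$.

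\end{document}
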